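\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Macro tree transducers and sums of paths]{Equivalence of macro tree transducers with outputs of bounded Strahler number or bounded iteration depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macro tree transducers are programs that transform trees by structural recursion with accumulating parameters. Whether their equivalence is decidable has been open since 1980. We prove that it is decidable whenever the outputs of one of the two transducers have bounded Strahler number, that is, do not embed arbitrarily large complete binary trees. This settles the problem for transformations into unranked documents of bounded depth, with no restriction on the number of parameters, on their copying, or on the nesting of calls. We also prove decidability when the outputs of both transducers have a given bound on their \emph{iteration depth}. This measure takes sharing into account and allows unbounded Strahler numbers. The method represents a tree by the sum of its paths and evaluates this sum on matrices. Substitution then becomes a polynomial operation, and we show that matrices of bounded dimension distinguish the trees in question. The unrestricted problem remains open.
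\end{abstract}

\maketitle

\section{Introduction}

\subsection{Macro tree transducers: a model of structural recursion}
A macro tree transducer~\cite{EV} is a finite family of mutually recursive functions. Each function inspects the root of an input tree and calls functions on the subtrees of this root. It also receives \emph{parameters}, which hold output trees. A function cannot inspect its parameters, but it may copy them, erase them, or put them under new symbols. Calls may be nested, the result of one being a parameter of another. The height of the output may thus be exponential in that of the input, and its size doubly exponential.

\subsection{The equivalence problem}
Two deterministic transducers are equivalent when they define the same function. The question whether this is decidable goes back to Engelfriet~\cite{E80}; see~\cite{Maneth} for a survey. A positive answer is known for top-down transducers, which have no parameters~\cite{Esik}, and for transducers of linear size increase~\cite{EM}. It is also known for separated non-nested attribute systems and for total separated basic transducers~\cite{CF,SPM}. In the latter, calls are not nested and parameters are built over an alphabet of their own. Finally, Seidl, Maneth and Kemper~\cite{SMK} decided the equivalence of top-down tree-to-string transducers. Their theorem covers macro tree transducers that do not copy their parameters, and those whose outputs are monadic, that is, consist of a single branch.

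\subsection{The Hilbert method and its obstacle}
The method of~\cite{SMK}, developed further in~\cite{BDSW,BPS}, encodes values by tuples of numbers so that the rules of the transducers become polynomial maps. Hilbert's basis theorem then provides a finite proof of every true equivalence. The idea of combining a matrix encoding with the basis theorem is older: it underlies one of the classical proofs of Ehrenfeucht's conjecture on word equations.

Copying of parameters is an obstacle to this method. The usual injective encodings of trees are not affine. A context with many occurrences of a parameter then acts by a polynomial of high degree, which a fixed number of coefficients cannot describe. One could store whole polynomials and compose them, but Boiret, Pi\'orkowski and Schmude~\cite{BPS} proved that equivalence is undecidable for automata that do so.

\subsection{Our contribution}
We use an encoding that is affine but not injective, and we identify trees on which it loses nothing. A tree is described by its paths, as in Courcelle's branch languages~\cite{Courcelle}. We add these paths in a noncommutative polynomial and evaluate it on matrices of dimension $d$. A context with $k$ parameters is then described by $k+1$ matrices, however many copies it makes. We obtain two results.

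First, equivalence is decidable when the outputs of one transducer have bounded Strahler number, the other transducer being arbitrary. Monadic outputs are the case of Strahler number $0$. Unranked documents of depth $h$, in their usual binary encoding, have Strahler number at most $h$.

Second, equivalence is decidable when a bound is given on the iteration depth of the outputs of both transducers. This applies to a syntactic class, the stratified transducers, whose outputs may have exponential Strahler number.

These classes of transducers are not contained in those recalled above. Conversely, they do not contain all top-down transducers. We do not solve the general problem, and Example~\ref{ex:limit} shows why a fixed dimension cannot suffice for it.

Testing noncommutative polynomials on matrices is classical in complexity theory~\cite{BW}. Our argument for the Strahler number is close to that of Arvind, Joglekar, Mukhopadhyay and Raja~\cite{AJMR}, who isolate a monomial in a dimension logarithmic in the number of monomials. Here the dimension has to be independent of that number.

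The sections are arranged in the following way.
\begin{itemize}
\item Section~\ref{sec:basic} fixes the definitions of terms and transducers.
\item Section~\ref{sec:paths} introduces sums of paths and the congruences they define.
\item Section~\ref{sec:separation} proves that these congruences reduce to equality for bounded Strahler number and for bounded iteration depth.
\item Section~\ref{sec:decision} gives the decision procedure and its applications.
\end{itemize}

\section{Basic facts about terms and transducers}\label{sec:basic}

\subsection{Terms and their Strahler number}
We fix a finite ranked alphabet $\Delta$ containing a constant, and an infinite set of variables. \emph{Terms} are built from both, and a \emph{tree} is a term without variables.

\medskip
\noindent\textsc{Notation:} The set of subterms of $C$, including $C$, is $\Sub(C)$. The result of applying a substitution $\sigma$ to $C$ is $C\sigma$, and $C[z:=D]$ is the result of substituting $D$ for every occurrence of $z$.

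\begin{defi}[Strahler number]
A constant has Strahler number $0$. Let $t=f(t_1,\dots,t_n)$ with $n\ge1$, and let $m$ be the maximum of the $\St(t_i)$. Then $\St(t)=m+1$ if at least two indices attain $m$, and $\St(t)=m$ otherwise.
\end{defi}

Equivalently, $\St(t)$ is the largest height of a complete binary tree that embeds homeomorphically in $t$; see~\cite{ELS}. We only use the following consequence of the definition: among any two children of the root, at least one has Strahler number smaller than $\St(t)$.

\begin{exa}\label{ex:xml}
The first-child next-sibling encoding represents an unranked forest by a binary tree. The empty forest becomes a constant $\#$. Suppose that the first tree of a forest has root $a$ and forest of children $F$, and that the remaining trees form the forest $G$. The encoding is then $a(\bar F,\bar G)$, where $\bar F$ and $\bar G$ encode $F$ and $G$.

A forest with at most $h$ levels has an encoding of Strahler number at most $h$. Indeed, by induction $\St(\bar F)\le h-1$ and $\St(\bar G)\le h$.
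\end{exa}

\subsection{Transducers}

\begin{defi}[Macro tree transducer]
A total deterministic \emph{macro tree transducer} $M$ consists of a ranked input alphabet $\Sigma$, a finite set of states, and a set of rules. Each state has a fixed list of parameters, and the initial state $q_0$ has none. For each state $q$ with parameters $y_1,\dots,y_k$ and each $a\in\Sigma$ of rank $n$, there is exactly one rule
\[
q(a(x_1,\dots,x_n),y_1,\dots,y_k)\to R .
\]
Right-hand sides are generated by
\[
R::=y_j\mid f(R,\dots,R)\mid q'(x_i,R,\dots,R),
\]
where $f\in\Delta$ and $q'$ is a state.

The term $M_q(\xi)$, whose variables are parameters of $q$, is defined by induction on the input tree $\xi=a(\xi_1,\dots,\xi_n)$. It is the value of the right-hand side for $q$ and $a$. The value of a call $q'(x_i,R_1,\dots,R_m)$ is $M_{q'}(\xi_i)$ with the values of $R_1,\dots,R_m$ substituted for the parameters. The \emph{output} on $\xi$ is the tree $M(\xi)=M_{q_0}(\xi)$.
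\end{defi}

We call these simply \emph{transducers}. Two transducers $M$ and $N$ are \emph{equivalent on} a regular tree language $L$ if $M(\xi)=N(\xi)$ for all $\xi\in L$.

This formulation includes the usual variants. Partial deterministic transducers have effectively regular domains~\cite{EV}, so one compares the domains and then completes the rules arbitrarily. For regular look-ahead, one writes the look-ahead states into the input and lets $L$ check them.

\begin{exa}\label{ex:lists}
The input alphabet has a unary symbol $a$ and a constant $e$. Consider the rules
\begin{align*}
u(e,y)&\to g(y), & u(a(x),y)&\to u(x,u(x,y)),\\
p(e,y,z)&\to f(y,z), & p(a(x),y,z)&\to p(x,y,p(x,u(x,y),z)),\\
p'(e,y,z)&\to z, & p'(a(x),y,z)&\to p'(x,y,f(u(x,y),p'(x,u(x,y),z))).
\end{align*}
On the input $a^n(e)$, the state $p$ builds the list $y,g(y),\dots,g^{2^n-1}(y)$ with tail $z$. The state $p'$ builds the same list without its first item. The right-hand sides $p(x,\#,\#)$ and $f(\#,p'(x,\#,\#))$ therefore always have the same value.

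Here a parameter is copied exponentially often, and calls on the same subtree are nested in one another. The outputs nevertheless have Strahler number $1$.
\end{exa}

\section{Terms as sums of paths}\label{sec:paths}

For each symbol $f$ of rank $n$ we take letters $f_0,f_1,\dots,f_n$. The letter $f_0$ ends a path at a node labelled $f$. For $i\ge1$, the letter $f_i$ continues a path from such a node to its $i$-th child. Let $A$ be the set of all these letters, and let $\Q\langle A\rangle$ be the ring of noncommutative polynomials in them.

\begin{defi}[Sums of paths]
For a term $C$ and a variable $y$, the polynomials $\pi(C)$ and $\pi_y(C)$ in $\Q\langle A\rangle$ are defined as follows. For a variable $x$ we put $\pi(x)=0$, and $\pi_y(x)$ is $1$ if $x=y$ and $0$ otherwise. Furthermore,
\[
\pi(f(C_1,\dots,C_n))=f_0+\sum_{i=1}^n f_i\,\pi(C_i),
\qquad
\pi_y(f(C_1,\dots,C_n))=\sum_{i=1}^n f_i\,\pi_y(C_i).
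\]
\end{defi}

Thus $\pi(C)$ has one word for each occurrence of a symbol in $C$, and $\pi_y(C)$ has one word for each occurrence of $y$. An induction on $C$ gives, for every substitution $\sigma$,
\begin{equation}\label{eq:subst}
\pi(C\sigma)=\pi(C)+\sum_x\pi_x(C)\,\pi(x\sigma),
\qquad
\pi_y(C\sigma)=\sum_x\pi_x(C)\,\pi_y(x\sigma).
\end{equation}

\begin{exa}
For $C=f(y,f(g(y),z))$ we have $\pi_y(C)=f_1+f_2f_1g_1$ and $\pi_z(C)=f_2f_2$. The two copies of $y$ contribute to a single coefficient.
\end{exa}

\begin{defi}[Agreement in dimension $d$]
Let $d\ge1$. Two trees $t$ and $t'$ \emph{agree in dimension $d$}, written $t\equiv_d t'$, if $\pi(t)-\pi(t')$ vanishes under every assignment of rational $d\times d$ matrices to the letters of $A$.
\end{defi}

The next lemma contains all the algebra needed in Section~\ref{sec:separation}. It says that passing to a child costs one dimension, whereas removing a common context costs nothing, whatever the size of that context.

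\begin{lem}\label{lem:rules}
The following properties hold for all $d\ge1$.
\begin{itemize}
\item \emph{Congruence:} $\equiv_d$ is a congruence, and $t\equiv_{d+1}t'$ implies $t\equiv_d t'$.
\item \emph{Root and size:} if $t\equiv_1t'$, then $t$ and $t'$ have the same root symbol and the same number of nodes.
\item \emph{Descent:} if $f(t_1,\dots,t_n)\equiv_{d+1}f(t'_1,\dots,t'_n)$, then $t_i\equiv_dt'_i$ for all $i$.
\item \emph{Cancellation:} let $C$ be a term in which $z$ occurs and no other variable does. If $C[z:=t]\equiv_dC[z:=t']$, then $t\equiv_dt'$.
\end{itemize}
\end{lem}

\begin{proof}
(Congruence) The first statement follows from the definition of $\pi$. For the second, use block diagonal matrices with blocks of sizes $d$ and $1$.

(Root and size) The images of $\pi(t)$ and $\pi(t')$ in commuting variables are equal. The part of degree one of $\pi(t)$ is $f_0$, where $f$ is the root symbol. Its value when all letters equal $1$ is the number of nodes.

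(Descent) Put $\delta_j=\pi(t_j)-\pi(t'_j)$, so that $\sum_jf_j\delta_j$ vanishes in dimension $d+1$. Fix an index $i$, an assignment $B=(B_b)_{b\in A}$ in dimension $d$, and a row vector $\ell\in\Q^d$. Assign to each letter $b$ the matrix
\[
\begin{pmatrix}0&\ell_b\\0&B_b\end{pmatrix},
\qquad\text{where $\ell_b=\ell$ if $b=f_i$, and $\ell_b=0$ otherwise.}
\]
The upper right block of the value of a word $bw$ is $\ell_b\,w(B)$. Hence the upper right block of the value of $\sum_jf_j\delta_j$ is $\ell\,\delta_i(B)$. It vanishes for all $\ell$, so $\delta_i(B)=0$.

(Cancellation) Put $\delta=\pi(t)-\pi(t')$ and $P=\pi_z(C)$. By~\eqref{eq:subst}, $P(B)\delta(B)=0$ for every assignment $B$ in dimension $d$. If all letters are assigned the identity matrix, then $P(B)$ is the identity multiplied by the number of occurrences of $z$. So $\det P(B)$ is a nonzero polynomial in the entries of $B$. Its product with each entry of $\delta(B)$ is the zero polynomial, hence $\delta(B)=0$ for all $B$.
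\end{proof}

\section{Separation in bounded dimension}\label{sec:separation}

\subsection{Trees of bounded Strahler number}

\begin{prop}\label{prop:strahler}
Let $t$ and $t'$ be trees with $\St(t)\le s$. If $t\equiv_{s+1}t'$, then $t=t'$.
\end{prop}

\begin{proof}
We use induction on $t$, for all $s$ and $t'$ at once. The root symbols agree, so $t=f(t_1,\dots,t_n)$ and $t'=f(t'_1,\dots,t'_n)$. Suppose that $t\ne t'$.
\begin{itemize}
\item Suppose that $t_i\ne t'_i$ for exactly one $i$. Cancellation gives $t_i\equiv_{s+1}t'_i$. As $\St(t_i)\le s$, this contradicts the induction hypothesis.
\item Suppose that $t_i\ne t'_i$ for at least two indices. For one of them $\St(t_i)\le s-1$, and in particular $s\ge1$. Descent gives $t_i\equiv_st'_i$, which again contradicts the induction hypothesis.\qedhere
\end{itemize}
\end{proof}

The next example shows that the dimension must grow linearly with $s$.

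\begin{exa}\label{ex:limit}
Let $f$ have rank $2d$, and let $b$ and $c$ be constants. Consider the complete $2d$-ary tree of height $2d$ with inner nodes labelled $f$. The address of a leaf is a sequence of $2d$ integers in $\{1,\dots,2d\}$. In $t$, label a leaf by $b$ if its address is an even permutation, and by $c$ otherwise. Define $t'$ likewise with odd permutations. Then
\[
\pi(t)-\pi(t')=\Bigl(\sum_{\tau\in S_{2d}}\operatorname{sgn}(\tau)\,f_{\tau(1)}\cdots f_{\tau(2d)}\Bigr)(b_0-c_0).
\]
The Amitsur--Levitzki theorem~\cite{AL} states that the first factor vanishes on all $d\times d$ matrices. So $t$ and $t'$ are distinct trees of Strahler number $2d$ that agree in dimension $d$.
\end{exa}

\subsection{Iteration depth}
Proposition~\ref{prop:strahler} applies Cancellation only to contexts with one occurrence of the variable. We now use it for contexts that copy their variable.

Write $C\cdot_zD$ for $C[z:=D]$. This operation is associative, and we call $C_1\cdot_z\dots\cdot_zC_n$ a \emph{$z$-product}.

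\begin{defi}[Iteration depth]
The set $\I_0$ consists of the variables and of the terms $f(y_1,\dots,y_n)$, where $n\ge0$ and the $y_i$ are variables, not necessarily distinct. The set $\I_{s+1}$ consists of all $z$-products $C_1\cdot_z\dots\cdot_zC_n$, where $z$ is any variable, $n\ge1$, and all $C_i$ belong to $\I_s$. The \emph{iteration depth} of a term is the least $s$ such that it belongs to $\I_s$.
\end{defi}

Note that $\I_s\subseteq\I_{s+1}$, and that $C[y:=D]\in\I_{s+1}$ whenever $C,D\in\I_s$.

\begin{exa}
The complete binary tree $f(z,z)\cdot_z\dots\cdot_zf(z,z)\cdot_z\#$ has iteration depth at most $1$, while its Strahler number is its height.

Conversely, if all ranks are at most $m\ge1$, a tree of Strahler number $s$ has iteration depth at most $ms+1$. This is clear for $s=0$. For $s\ge1$, follow a branch that always takes a child of largest Strahler number. By induction, the subtrees hanging from this branch have depth at most $r=m(s-1)+1$. Each node of the branch therefore gives a factor of depth at most $r+m-1$, and the tree is the product of these factors.
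\end{exa}

We need factorizations in which each factor shows all the sharing of the term below it.

\begin{defi}[Reduced factorization]
The \emph{tails} of a factorization $t=C_1\cdot_z\dots\cdot_zC_n$ are the terms $u_i=C_i\cdot_z\dots\cdot_zC_n$. The factorization is \emph{reduced} if $z$ does not occur in $C_n$ and if, for every $i<n$, the variable $z$ occurs in $C_i$ and $u_{i+1}\notin\Sub(C_i)$.
\end{defi}

In a reduced factorization the tails do not contain $z$, and each is a subterm of the previous one. Moreover,
\begin{equation}\label{eq:inj}
D\mapsto D[z:=u_{i+1}]\quad\text{is injective on }\Sub(C_i)\qquad(i<n).
\end{equation}
Indeed, the occurrences of $u_{i+1}$ in $D[z:=u_{i+1}]$ are exactly the positions of $z$ in $D$. A subterm of $D$ that contains $z$ properly yields a larger term. A subterm of $D$ without $z$ differs from $u_{i+1}$ by assumption. Positions strictly below an occurrence of $z$ carry smaller terms.

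\begin{lem}\label{lem:closure}
For every $s$, the set $\I_s$ is closed under
\begin{enumerate}
\item taking subterms;
\item substituting variables for variables;
\item replacing all occurrences of a given subterm by a given variable.
\end{enumerate}
Every term $t\in\I_{s+1}$ has a reduced factorization with factors in $\I_s$. Its variable $z$ may be chosen outside any given finite set.
\end{lem}

\begin{proof}
The three closure properties are clear for $\I_0$. Assume them for $\I_s$, and let $t=C_1\cdot_z\dots\cdot_zC_n$ with factors in $\I_s$.

We first reduce the factorization. By (2), we may rename $z$ to a fresh variable in $C_1,\dots,C_{n-1}$ and take the product with respect to that variable, which we again call $z$. We then delete the factors after the first one that does not contain $z$. Finally, in each $C_i$ other than the last, we replace all occurrences of $u_{i+1}$ by $z$. This leaves the tails unchanged and, by (3), keeps the factors in $\I_s$. The result is reduced.

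We now prove the closure properties for $t$, using such a factorization.

(1) A subterm of $t$ is a subterm of $C_n$, or has the form $D\cdot_zC_{i+1}\cdot_z\dots\cdot_zC_n$ with $D\in\Sub(C_i)$.

(2) Choose $z$ different from all the variables involved in the substitution, and apply the substitution to each factor.

(3) Let $\rho$ denote the replacement of a subterm $v$ of $t$ by the variable $y$, and choose $z\ne y$. For $i<n$, by~\eqref{eq:inj}, at most one $D\in\Sub(C_i)$ satisfies $D[z:=u_{i+1}]=v$. Let $C'_i$ be $C_i$ with all occurrences of this $D$ replaced by $y$, or $C_i$ itself if there is no such $D$. Then $C'_i\in\I_s$, and induction on the subterms of $C_i$ gives $\rho(u_i)=C'_i[z:=\rho(u_{i+1})]$. Therefore
\[
\rho(t)=C'_1\cdot_z\dots\cdot_zC'_{n-1}\cdot_z\rho(C_n)\in\I_{s+1}.\qedhere
\]
\end{proof}

\subsection{Trees of bounded iteration depth}
Two trees of small iteration depth need not have matching factorizations. We proceed in two stages. We first compare a term of small depth with a term whose subterms are already known to be distinguished from one another. We then prove that terms of small depth have this latter property.

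\medskip
\noindent\textsc{Notation:} A \emph{valuation} $\theta$ assigns a tree to every variable. Once $\theta$ is fixed, we write $C\approx_dD$ for $C\theta\equiv_dD\theta$.

\medskip
Congruence, Descent and Cancellation carry over to $\approx_d$, and in Cancellation the context may now contain other variables. If $C\approx_1D$ and neither term is a variable, their root symbols agree. A term is never related by $\approx_1$ to one of its proper subterms, since their instances have different sizes.

\begin{defi}[Separated set]
A set $\Omega$ of terms is \emph{$d$-separated} if $C\approx_dD$ implies $C=D$ for all $C,D\in\Omega$. It has \emph{$d$-isolated variables} if this implication holds whenever $C\in\Omega$ is a variable and $D\in\Omega$.
\end{defi}

Both properties persist when $d$ increases.

\begin{lem}\label{lem:match}
Fix a valuation, and let $\Omega$ be $d$-separated and closed under subterms. Let $C\in\I_s$, and let $\sigma$ be a substitution such that
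\begin{itemize}
\item[$(\dagger)$] no non-variable subterm $D$ of $C$ satisfies $D\sigma\approx_dy$ for a variable $y\in\Omega$.
\end{itemize}
Let $w\in\Omega$ and $e\ge d$, and suppose that
\[
C\sigma\approx_{e+2^s}w\qquad\text{and}\qquad C\sigma\ne w .
\]
Then there are a variable $x$ of $C$ and a term $w'\in\Omega$ such that $x\sigma\notin\Omega$ and $x\sigma\approx_ew'$.
\end{lem}

\begin{proof}
We use induction on $s$.

Let $s=0$. If $C$ is a variable, take $x=C$ and $w'=w$; separation shows that $x\sigma\notin\Omega$. Otherwise $C=f(y_1,\dots,y_n)$. By $(\dagger)$, the term $w$ is not a variable, so $w=f(w_1,\dots,w_n)$ with all $w_i\in\Omega$. Choose $i$ with $y_i\sigma\ne w_i$. Descent gives $y_i\sigma\approx_ew_i$, and separation gives $y_i\sigma\notin\Omega$.

Assume the statement for $s$, and let $C\in\I_{s+1}$ with $C\sigma\approx_{e+2^{s+1}}w$. Take a reduced factorization $C=C_1\cdot_z\dots\cdot_zC_n$. We choose $z$ so that it does not occur in $C\sigma$, and we may assume $z\sigma=z$. We use a second induction, on $n$. The case $n=1$ follows from the statement for $s$.

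For $n>1$, write $C=C_1\cdot_zC'$ and $u=C'\sigma$. Let $\sigma_1$ agree with $\sigma$ except that $z\sigma_1=u$. Then $C_1\sigma_1=C\sigma$. The pair $(C_1,\sigma_1)$ satisfies $(\dagger)$, because $D[z:=C']$ is a non-variable subterm of $C$ whenever $D$ is one of $C_1$.

Apply the statement for $s$ to this pair, with $e+2^s$ in place of $e$. If the variable obtained is not $z$, we are done. Otherwise there is $w'\in\Omega$ with
\[
u\notin\Omega\qquad\text{and}\qquad u\approx_{e+2^s}w'.
\]
Let $\sigma_2$ agree with $\sigma$ except that $z\sigma_2=w'$. By Congruence, $C_1\sigma_2\approx_{e+2^s}w$ and $(C_1,\sigma_2)$ satisfies $(\dagger)$. There are two cases.
\begin{itemize}
\item Suppose that $C_1\sigma_2\ne w$. The statement for $s$ gives a variable $x$ of $C_1$ such that $x\sigma_2$ lies outside $\Omega$ and is related by $\approx_e$ to a member of $\Omega$. Since $z\sigma_2\in\Omega$, we have $x\ne z$, and we are done.
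\item Suppose that $C_1\sigma_2=w$. The original hypothesis now reads
\[
(C_1\sigma)[z:=u]\approx_{e+2^{s+1}}(C_1\sigma)[z:=w'].
\]
The variable $z$ occurs in $C_1\sigma$, so Cancellation gives $C'\sigma=u\approx_{e+2^{s+1}}w'$. We have thus recovered the original dimension. Moreover $u\ne w'$, and $(C',\sigma)$ satisfies $(\dagger)$ because $C'$ is a subterm of $C$. The induction on $n$ applies to $C'$ and concludes the proof.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:match}
Fix a valuation. Let $\Omega\subseteq\I_s$ be closed under subterms and have $d$-isolated variables. Let $\Omega'\subseteq\Omega$ be closed under subterms and $d$-separated. If $C\in\Omega$, $w\in\Omega'$ and $C\approx_{d+2^s}w$, then $C=w$.
\end{cor}

\begin{proof}
Adding the variables of $\Omega$ to $\Omega'$ preserves the hypotheses. If $C\ne w$, apply Lemma~\ref{lem:match} to this enlarged set, with $e=d$ and the identity substitution. Condition $(\dagger)$ holds because the variables of $\Omega$ are $d$-isolated. We obtain a variable of $C$ outside $\Omega'$, which is impossible.
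\end{proof}

\begin{lem}\label{lem:separate}
Put $c_s=(2s+1)2^s$. For every valuation and every $d\ge1$, a subset $\Omega$ of $\I_s$ that is closed under subterms and has $d$-isolated variables is $(d+c_s)$-separated.
\end{lem}

\begin{proof}
We use induction on $s$, for all valuations at once.

For $s=0$, let $C,D\in\Omega$ with $C\approx_{d+1}D$. If either term is a variable, they are equal. Otherwise they have the same root, and by Descent their arguments are related by $\approx_d$. These arguments are variables of $\Omega$, hence they are equal.

Assume the statement for $s$, and let $\Omega\subseteq\I_{s+1}$. Put
\[
d_1=d+c_s,\qquad d_2=d_1+2^{s+1},\qquad d_3=d_2+c_s .
\]

\emph{Step 1: comparison with terms of smaller depth.} The set $\Omega\cap\I_s$ is closed under subterms, and it is $d_1$-separated by induction. Corollary~\ref{cor:match} gives
\begin{equation}\label{eq:low}
C\in\Omega,\quad w\in\Omega\cap\I_s,\quad C\approx_{d_2}w\quad\Longrightarrow\quad C=w .
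\end{equation}

\emph{Step 2: comparison inside a factor.} Let $t\in\Omega$. Take a reduced factorization $t=C_1\cdot_z\dots\cdot_zC_n$ with factors in $\I_s$ and tails $u_i$. Fix $i<n$. For $D\in\Sub(C_i)$ put $\bar D=D[z:=u_{i+1}]$. This is a subterm of $t$, so it belongs to $\Omega$.

Let $\theta'$ agree with the given valuation $\theta$ except that $z\theta'=u_{i+1}\theta$. Then $D\theta'=\bar D\theta$. We claim that $\Sub(C_i)$ has $d_2$-isolated variables for $\theta'$. Let $x,D\in\Sub(C_i)$, where $x$ is a variable, and suppose that $\bar x\approx_{d_2}\bar D$ for $\theta$. By~\eqref{eq:inj} it suffices to prove $\bar x=\bar D$.
\begin{itemize}
\item If $x\ne z$, then $\bar x=x$ is a variable of $\Omega$, and it is isolated.
\item If $x=z$ and $z$ occurs in $D$, then $\bar x$ is a subterm of $\bar D$, and it cannot be a proper one.
\item If $x=z$ and $z$ does not occur in $D$, then $\bar D=D\in\Omega\cap\I_s$, and~\eqref{eq:low} applies.
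\end{itemize}
This proves the claim. By induction, $\Sub(C_i)$ is $d_3$-separated for $\theta'$. Hence $\{\bar D:D\in\Sub(C_i)\}$ is $d_3$-separated for $\theta$.

\emph{Step 3: comparison inside a term.} We show that $\Sub(t)$ is $d_3$-separated. Let $v,v'\in\Sub(t)$ with $v\approx_{d_3}v'$. If either belongs to $\I_s$, they are equal by~\eqref{eq:low}. Otherwise
\[
v=D[z:=u_{i+1}],\qquad v'=D'[z:=u_{j+1}],
\]
where $D\in\Sub(C_i)$ and $D'\in\Sub(C_j)$ both contain $z$. We may assume $i\le j<n$. If $i=j$, Step 2 gives $v=v'$. If $i<j$, then $v'$ is a subterm of $u_j$, which is a subterm of $u_{i+1}$, which is a subterm of $v$. So again $v=v'$.

\emph{Step 4: comparison of two terms.} Apply Corollary~\ref{cor:match} with $\Omega'=\Sub(t)$ and $d_3$ in place of $d$. Every $C\in\Omega$ with $C\approx_{d_3+2^{s+1}}t$ equals $t$. As $t\in\Omega$ was arbitrary and
\[
d_3+2^{s+1}=d+2c_s+2^{s+2}=d+c_{s+1},
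\]
the set $\Omega$ is $(d+c_{s+1})$-separated.
\end{proof}

\begin{prop}\label{prop:depth}
Two trees of iteration depth at most $s$ that agree in dimension $1+(2s+1)2^s$ are equal.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:closure}, the set of their subterms is contained in $\I_s$. It contains no variable, so Lemma~\ref{lem:separate} applies with $d=1$.
\end{proof}

\section{Equivalence decided by sums of paths}\label{sec:decision}

\subsection{Agreement in a given dimension}
The next proposition holds for all transducers. Once~\eqref{eq:subst} is available, its proof is the method of inductive polynomial invariants of~\cite{SMK}, which we include for completeness.

\begin{prop}\label{prop:hilbert}
Given transducers $M$ and $N$, a regular tree language $L$ and an integer $d\ge1$, one can decide whether $M(\xi)\equiv_dN(\xi)$ for all $\xi\in L$, and compute a counterexample if there is one.
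\end{prop}

\begin{proof}
Assign to the letters of $A$ matrices of dimension $d$ whose entries are distinct commuting indeterminates. Let $K$ be the field of rational functions over $\Q$ in these indeterminates. It is a computable field. Two trees agree in dimension $d$ exactly when their sums of paths have the same value under this assignment.

For an input $\xi$, let $v(\xi)\in K^r$ list the entries of the values of $\pi(M_q(\xi))$ and $\pi_y(M_q(\xi))$, for all states $q$ of $M$ and parameters $y$ of $q$, followed by the corresponding entries for $N$. The number $r$ does not depend on $\xi$. Applying~\eqref{eq:subst} to the right-hand sides of the rules, we compute for each input symbol $a$ a polynomial map $h_a$ over $K$ with
\[
v(a(\xi_1,\dots,\xi_n))=h_a(v(\xi_1),\dots,v(\xi_n)).
\]
The condition $M(\xi)\equiv_dN(\xi)$ says that a finite set $E$ of linear forms vanishes at $v(\xi)$.

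Take a complete deterministic bottom-up automaton for $L$. A \emph{certificate} assigns to each of its states $p$ a finite set $G_p\subseteq K[X_1,\dots,X_r]$, subject to two conditions.
\begin{itemize}
\item For each transition $a(p_1,\dots,p_n)\to p$ and each $g\in G_p$, the polynomial $g\circ h_a$ lies in the ideal generated by $G_{p_1},\dots,G_{p_n}$, written in $n$ disjoint copies of the variables. For $n=0$ this means $g(h_a)=0$.
\item For each accepting state $p$, the ideal generated by $G_p$ contains $E$.
\end{itemize}
Given a certificate, induction on $\xi$ shows that $G_p$ vanishes at $v(\xi)$ whenever $\xi$ reaches $p$. So the transducers agree in dimension $d$ on $L$.

Conversely, suppose that they agree. Let $V_p$ be the set of all $v(\xi)$ such that $\xi$ reaches $p$, and let $J_p$ be the ideal of polynomials vanishing on $V_p$. By Hilbert's basis theorem, $J_p$ has a finite generating set $G_p$. The second condition clearly holds.

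For the first, note that $g\circ h_a$ vanishes on $V_{p_1}\times\dots\times V_{p_n}$. The quotient of the polynomial ring by the ideal in question is $\bigotimes_iK[X_1,\dots,X_r]/J_{p_i}$. Its $i$-th factor is a space of $K$-valued functions on $V_{p_i}$, and a tensor product of such spaces embeds in the space of functions on the product of the sets. Hence $g\circ h_a$ is zero in the quotient, and we have a certificate.

We can enumerate certificates together with the polynomial identities that witness the ideal memberships. In parallel we enumerate the trees $\xi\in L$ and evaluate $E$ at $v(\xi)$. Exactly one of the two searches succeeds.
\end{proof}

\subsection{The decision procedure}

\begin{lem}\label{lem:regular}
For a transducer $M$ and an integer $s$, the set $L_s=\{\xi:\St(M(\xi))\le s\}$ is effectively regular.
\end{lem}

\begin{proof}
This is an instance of the preservation of regularity by inverse images~\cite{EV}. Directly, $t\mapsto\min(\St(t),s+1)$ is a homomorphism to a finite $\Delta$-algebra. Each $M_q(\xi)$ defines an operation of that algebra. The tuple of these operations takes finitely many values and is computed bottom-up from the rules.
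\end{proof}

\begin{thm}\label{thm:main}
The equivalence of two macro tree transducers $M$ and $N$ on a regular tree language $L$ is decidable under either of the following hypotheses.
\begin{itemize}
\item[(a)] The trees $M(\xi)$, for $\xi\in L$, have bounded Strahler number. The bound need not be given, and $N$ is arbitrary.
\item[(b)] The trees $M(\xi)$ and $N(\xi)$, for $\xi\in L$, have iteration depth at most a given integer $s$.
\end{itemize}
The procedure has three steps.
\begin{enumerate}
\item Under (a), find the least $s$ with $L\subseteq L_s$, and put $d=s+1$. Under (b), put $d=1+(2s+1)2^s$.
\item Decide whether $M(\xi)\equiv_dN(\xi)$ for all $\xi\in L$.
\item If so, answer that $M$ and $N$ are equivalent on $L$. Otherwise return the counterexample.
\end{enumerate}
\end{thm}

\begin{proof}
The inclusions in the first step are decidable by Lemma~\ref{lem:regular}, and under (a) one of them holds. The second step is Proposition~\ref{prop:hilbert}. Trees that do not agree in dimension $d$ are distinct. Outputs that do agree are equal, by Proposition~\ref{prop:strahler} under (a) and by Proposition~\ref{prop:depth} under (b).
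\end{proof}

\begin{cor}
Given arbitrary transducers $M$ and $N$ and an integer $s$, one can decide whether they differ on some input for which at least one of the two outputs has Strahler number at most $s$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(a) with $L=L_s$, and again with $M$ and $N$ exchanged.
\end{proof}

\begin{cor}
Equivalence is decidable for macro tree transducers one of which outputs encodings of unranked forests of bounded depth. In particular, it is decidable when the outputs of one transducer conform to a non-recursive document type definition.
\end{cor}

\begin{proof}
Combine Example~\ref{ex:xml} with Theorem~\ref{thm:main}(a). A non-recursive document type definition bounds the depth of its documents.
\end{proof}

\subsection{Stratified transducers}
We end with a condition on the rules that provides the bound required in Theorem~\ref{thm:main}(b).

\begin{defi}[Stratification]
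A \emph{stratification} of a transducer assigns to its states levels in $\{1,\dots,h\}$ and specifies decompositions of its rules, as follows.
\begin{itemize}
\item The initial state is alone on level $h$, and its rules call only states of lower levels.
\item Every other state has a last parameter, named $z$.
\item Each right-hand side of a state of level $\ell<h$ is a $z$-product of right-hand sides. Each factor either calls only states of levels below $\ell$, or is a single call $q(x_i,v_1,\dots,v_m,z)$, where $q$ has level $\ell$ and the $v_j$ are parameters other than $z$.
\end{itemize}
\end{defi}

\begin{exa}
The following rules are stratified, with $p$ on level $1$ and $r$ on level $2$:
\begin{align*}
p(e,y,z)&\to f(y,z), & p(a(x),y,z)&\to p(x,y,p(x,y,z)),\\
r(e,z)&\to f(z,g(z)), & r(a(x),z)&\to r(x,p(x,r(x,z),\#)).
\end{align*}
The last right-hand side is $r(x,z)\cdot_zp(x,z,\#)\cdot_zr(x,z)$. On the input $a^n(e)$, the value of $r$ is a product with $2^n$ factors $f(z,g(z))$. Each of them increases the Strahler number, so the tree obtained for $z=\#$ has Strahler number at least $2^n$.
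\end{exa}

\begin{cor}
Equivalence of transducers given with stratifications is decidable.
\end{cor}

\begin{proof}
We compute a bound on the iteration depth of the outputs of each transducer. Let $m$ bound the sizes of the factors of its stratification and of the right-hand sides of its initial state.

Consider a right-hand side of size at most $m$ that calls only states whose values lie in $\I_s$. Its own value lies in $\I_{s+m}$. Indeed, at a node with $k$ arguments, we rename the variables of the term attached to that node to fresh ones, by Lemma~\ref{lem:closure}. We then substitute the $k$ arguments one at a time, which adds at most $k$ to the maximum of the depths involved. The bound follows by induction on the right-hand side.

Put $s_\ell=\ell(m+1)$. We claim that for a state $q$ of level $\ell<h$, every $M_q(\xi)$ is a $z$-product of terms of $\I_{s_{\ell-1}+m}$, and hence lies in $\I_{s_\ell}$. We use induction on $\ell$ and then on $\xi$. A factor calling only lower levels has its value in $\I_{s_{\ell-1}+m}$, by the preceding paragraph. For a call on level $\ell$, the induction on $\xi$ gives a $z$-product, in which the parameters other than $z$ are then replaced by variables other than $z$. This replacement can be applied factor by factor. Concatenating the products proves the claim.

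All outputs therefore lie in $\I_{s_h}$, and Theorem~\ref{thm:main}(b) applies with the larger of the bounds for the two transducers.
\end{proof}

\section{Conclusion}

Sums of paths describe contexts by finitely many coefficients even when parameters are copied. Agreement of two macro tree transducers in any given dimension is therefore decidable (Proposition~\ref{prop:hilbert}). Such agreement implies equality when one tree has small Strahler number (Proposition~\ref{prop:strahler}) or both have small iteration depth (Proposition~\ref{prop:depth}). Together these facts decide equivalence for the two classes of Theorem~\ref{thm:main}.

For unrestricted transducers, every inequivalence is detected in some dimension, but we have no bound on that dimension in terms of the rules. A natural intermediate case is that of products updating several variables simultaneously. Our argument would then need a cancellation property for tuples of contexts. The proof of Lemma~\ref{lem:rules} does not provide one: it uses that a nonempty sum of words cannot vanish when all letters equal $1$, whereas a determinant of such sums can.

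\begin{thebibliography}{99}

\bibitem{AL} S.~A. Amitsur and J.~Levitzki. Minimal identities for algebras. \emph{Proc. Amer. Math. Soc.} 1 (1950), 449--463.

\bibitem{AJMR} V.~Arvind, P.~S. Joglekar, P.~Mukhopadhyay and S.~Raja. Randomized polynomial time identity testing for noncommutative circuits. In \emph{STOC}, 2017.

\bibitem{BDSW} M.~Benedikt, T.~Duff, A.~Sharad and J.~Worrell. Polynomial automata: zeroness and applications. In \emph{LICS}, 2017.

\bibitem{BW} A.~Bogdanov and H.~Wee. More on noncommutative polynomial identity testing. In \emph{CCC}, 2005.

\bibitem{BPS} A.~Boiret, R.~Pi\'orkowski and J.~Schmude. Reducing transducer equivalence to register automata problems solved by ``Hilbert method''. In \emph{FSTTCS}, 2018.

\bibitem{Courcelle} B.~Courcelle. A representation of trees by languages I. \emph{Theoret. Comput. Sci.} 6 (1978).

\bibitem{CF} B.~Courcelle and P.~Franchi-Zannettacci. On the equivalence problem for attribute systems. \emph{Inform. and Control} 52 (1982).

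\bibitem{E80} J.~Engelfriet. Some open questions and recent results on tree transducers and tree languages. In \emph{Formal Language Theory: Perspectives and Open Problems}, 241--286. Academic Press, 1980.

\bibitem{EM} J.~Engelfriet and S.~Maneth. The equivalence problem for deterministic MSO tree transducers is decidable. \emph{Inform. Process. Lett.} 100 (2006).

\bibitem{EV} J.~Engelfriet and H.~Vogler. Macro tree transducers. \emph{J. Comput. System Sci.} 31 (1985), 71--146.

\bibitem{Esik} Z.~\'Esik. Decidability results concerning tree transducers I. \emph{Acta Cybernet.} 5 (1980).

\bibitem{ELS} J.~Esparza, M.~Luttenberger and M.~Schlund. A brief history of Strahler numbers. In \emph{LATA}, 2014.

\bibitem{Maneth} S.~Maneth. Equivalence problems for tree transducers: a brief survey. arXiv:1405.5597, 2014.

\bibitem{SMK} H.~Seidl, S.~Maneth and G.~Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. \emph{J. ACM} 65(4) (2018), 21:1--21:30.

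\bibitem{SPM} H.~Seidl, R.~Palenta and S.~Maneth. Deciding equivalence of separated non-nested attribute systems in polynomial time. arXiv:1902.03858, 2019.

\end{thebibliography}

\end{document}
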